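\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tA}{{\tilde A}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Id}{{\mathrm{Id}}}

\begin{document}
\title[Local rigidity of solvable actions: a short proof]{A short proof of local rigidity for $\bZ\ltimes_\lambda\bR$-actions on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Liu's theorem that the action generated by an irreducible toral automorphism and the linear flow along one of its eigenvectors is locally rigid, up to a constant time change. An invariant measure determines the time change in advance. It then remains to linearize one vector field, and this is governed by one scalar recursion. Only the vector field has to be close to its model, and $3d+1$ derivatives suffice in place of $42(d+1)$.
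\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

An automorphism $A$ of $\bT^d$ with a real eigenvector $v$, $Av=\lambda v$, normalizes the linear flow along $v$. Together they define an affine action of the solvable group $\bZ\ltimes_\lambda\bR$. Is every nearby smooth action affine in suitable smooth coordinates? For irreducible $A$, Liu \cite{Liu} showed that it is. Our purpose is to give a much simpler proof.

Neither generator is rigid by itself. If $A$ is hyperbolic, its perturbations are topologically conjugate to it, but smoothness of the conjugacy requires further information such as periodic data \cite{dlL,GKS}. Here $A$ need not even be hyperbolic. A perturbation of a Diophantine linear flow can be linearized after a constant vector is added to it, by the work of Arnol'd and Moser \cite{Arn,Mos}. No such correction is needed if the Diophantine vector belongs to the rotation set; see \cite{LD,CLGMM} for analytic flows, and the paper of Karaliolios \cite{Kar}, building on Herman \cite{Her}, for smooth diffeomorphisms. The group relation turns out to supply exactly this hypothesis.

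\begin{theorem}\label{ThmMain}
Let $A$ be an irreducible automorphism of $\bT^d$, $d\ge2$, and let $v\ne0$ be an eigenvector with real eigenvalue $\lambda$. There is $\delta=\delta(A,v)>0$ with the following property. Let $\beta$ be a $C^\infty$ action of $\bZ\ltimes_\lambda\bR$ generated by a diffeomorphism $\tA$ homotopic to $A$ and a vector field $X$ with
\[\|X-v\|_{C^{3d+1}}<\delta.\]
Then $\beta$ is $C^\infty$-conjugate to the affine action generated by $(A,v^*)$, for some non-zero $v^*\in\bR v$.
\end{theorem}

This contains \cite[Theorem 1]{Liu}. There $A$ is taken to be ergodic, which forces $d\ge2$, and both generators are close to their models in $C^{42(d+1)}$, which forces $\tA$ to be homotopic to $A$.

Liu carries both generators through a KAM scheme, changing the frequency at every step. That scheme uses three truncation operators, tame composition estimates and interpolation to control a low and a high norm of each generator. We separate the roles of the generators instead.
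\begin{enumerate}
\item The action has an invariant measure, and the mean $v^*$ of $X$ for this measure lies in $\bR v$.
\item The field $X$ is smoothly conjugate to $v^*$. This step does not involve $\tA$.
\item In the new coordinates $\tA$ is automatically affine.
\end{enumerate}
Steps (1) and (3) take a few lines each. Step (2) is still a Newton iteration, and we prove it in full. It has a fixed frequency and no parameters, and it uses only Fourier series and Cauchy's inequality. The single recursion \eqref{EqRec} gives both its convergence and the smoothness of the limit.

The ingredients of step (2) are known, and we claim only their arrangement. Its statement is the flow analogue of the theorem of Karaliolios, whose proof uses $C^s$ estimates like those of \cite{Liu}. The control of the constant term by a rotation vector is taken from \cite{LD,Kar}. The Newton step and the use of analytic approximations are Moser's \cite{Mos}; see \cite{Pau} for a recent account. We take in new Fourier modes after every single step, as P\"oschel does in \cite{Pos}. The papers \cite{Pos,Pau} treat much lower regularity, and we have not tried to optimize the number $3d+1$.

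Rigidity for other solvable groups was studied by Burslem and Wilkinson \cite{BW}, Asaoka \cite{Asa}, Wilkinson and Xue \cite{WX}, and Hurtado and Xue \cite{HX}. The last two papers also use a group relation to constrain rotation vectors, and steps (1) and (3) are in their spirit. For $d=2$, Dong and Shi \cite{DS} proved global rigidity of locally free $\bZ\ltimes_\lambda\bR$-actions, relying on theorems of Denjoy, Herman, Franks and de la Llave.

\section{Preliminaries}

An action $\beta$ of $\bZ\ltimes_\lambda\bR$ on $\bT^d=\bR^d/\bZ^d$ consists of a diffeomorphism $\tA$ and the flow $\Phi^t$ of a vector field $X$, subject to $\tA\circ\Phi^t=\Phi^{\lambda t}\circ\tA$. Differentiating at $t=0$ gives
\begin{equation}\label{EqRel}
D\tA\cdot X=\lambda\,X\circ\tA .
\end{equation}
Irreducibility means that the characteristic polynomial of $A$ is irreducible over $\mathbb Q$. Its roots are then simple and irrational, so $\ker(A-\lambda I)=\bR v$ and $I-A$ is invertible.

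Vectors in $\mathbb C^d$ carry the maximum norm, matrices the associated operator norm, and frequencies $k\in\bZ^d$ the $\ell^1$ norm. We write $C$ for constants depending only on $(A,v)$, and $C_s$ for constants depending also on $s$.

The first lemma is Liouville's inequality; compare \cite[Lemma 3]{Kat}.

\begin{lemma}\label{LemDio}
If $\omega\in\bR v$ and $k\in\bZ^d\setminus\{0\}$, then $|\omega|\le C|k|^{d-1}|k\cdot\omega|$.
\end{lemma}

\begin{proof}
The row vectors $k,kA,\dots,kA^{d-1}$ span a non-zero rational invariant subspace, so by irreducibility they are independent. The integer matrix $M$ with these rows has $|\det M|\ge1$ and entries at most $C|k|$. By Cramer's rule $|M^{-1}|\le C|k|^{d-1}$. Now use $M\omega=(k\cdot\omega)(1,\lambda,\dots,\lambda^{d-1})^{\mathrm T}$.
\end{proof}

For $\rho>0$ let $S_\rho=\{z\in\mathbb C^d:|\mathrm{Im}\,z|<\rho\}$ and $\|f\|_\rho=\sup_{S_\rho}|f|$. Let $\cA_\rho$ be the space of bounded holomorphic $\bZ^d$-periodic maps $S_\rho\to\mathbb C^d$ that are real on $\bR^d$. The $C^s$ norms always refer to the real torus. For $f\in\cA_\rho$ and $\rho\le1$, Cauchy's theorem gives
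\begin{equation}\label{EqCauchy}
\begin{gathered}
|\hat f(k)|\le e^{-2\pi\rho|k|}\|f\|_\rho,\\
\|Df\|_{\rho/2}\le2\rho^{-1}\|f\|_\rho,\qquad
\|f\|_{C^s}\le C_s\rho^{-s}\|f\|_\rho.
\end{gathered}
\end{equation}

The pull-back of a vector field $Y$ by a map $U$ is $U^*Y=(DU)^{-1}\,Y\circ U$. It is linear in $Y$, and $(U\circ G)^*Y=G^*(U^*Y)$. If $u$ is a smooth periodic map of $\bR^d$ with $|Du|\le\frac12$, then $U=\Id+u$ induces a diffeomorphism of $\bT^d$ homotopic to the identity. Suppose moreover that $u\in\cA_\rho$ and $\|Du\|_\rho\le\frac12$. Then $|(DU)^{-1}|\le2$ on $S_\rho$, and $U(S_\rho)\subset S_{2\rho}$ because $U$ is real on $\bR^d$ and $|DU|\le\frac32$. Hence
\begin{equation}\label{EqPull}
\|U^*Y\|_{C^0}\le2\|Y\|_{C^0},\qquad \|U^*Y\|_\rho\le2\|Y\|_{2\rho},
\end{equation}
the latter for $Y\in\cA_{2\rho}$.

\section{Preparatory Steps}

From now on $\beta$ is as in Theorem \ref{ThmMain}, with $\delta\le|v|/2$ to be chosen later.

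\subsection{Construction of the frequency}

\begin{lemma}\label{LemFreq}
There is $v^*\in\bR v$ such that
\[|v^*-c|\le\|U^*X-c\|_{C^0}\]
for every $c\in\bR^d$ and every diffeomorphism $U$ homotopic to the identity.
\end{lemma}

\begin{proof}
Let $m_0$ be a probability measure invariant under the flow. By the group relation each $\tA^j_*m_0$ is also invariant under the flow. So any weak limit point $m$ of $\frac1N\sum_{j=0}^{N-1}\tA^j_*m_0$ is invariant under both the flow and $\tA$. Put $v^*=\int X\,dm$.

Let $\Psi$ be a smooth map of $\bT^d$ with lift $Bx+\psi(x)$, where $B$ is a matrix and $\psi$ is periodic. Since $\int D\psi\cdot X\,dm=\frac d{dt}\big|_{t=0}\int\psi\circ\Phi^t\,dm=0$, we have
\[\int D\Psi\cdot X\,dm=Bv^*.\]
For $\Psi=\tA$, this and \eqref{EqRel} give $Av^*=\lambda\int X\circ\tA\,dm=\lambda v^*$, so $v^*\in\bR v$. For $\Psi=U^{-1}$ it gives $v^*=\int(U^*X)\circ U^{-1}\,dm$. Subtracting $c$ yields the inequality.
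\end{proof}

We fix this $v^*$. Taking $U=\Id$ and $c=v$ shows that $|v^*-v|\le\delta$. Thus $|v^*|\ge|v|/2$, and by Lemma \ref{LemDio},
\begin{equation}\label{EqDio}
|k\cdot v^*|\ge C^{-1}|k|^{1-d}\qquad(k\ne0).
\end{equation}

\subsection{Truncation}
For $n\ge0$ put
\[\rho_n=4^{-n},\qquad X_n(z)=\sum_{|k|<4^n}\hat X(k)e^{2\pi ik\cdot z},\qquad t_n=\sum_{|k|\ge4^n}|\hat X(k)|.\]
On $S_{2\rho_{n+1}}$ we have $|e^{2\pi ik\cdot z}|\le e^{4\pi}$ whenever $|k|<4^{n+1}$. Therefore
\begin{equation}\label{EqTrunc}
\|X-X_n\|_{C^0}\le t_n,\qquad\|X_{n+1}-X_n\|_{2\rho_{n+1}}\le e^{4\pi}t_n.
\end{equation}
Summing the bound $|\hat X(k)|\le C_s\|X-v\|_{C^s}|k|^{-s}$, valid for $k\ne0$, gives
\begin{equation}\label{EqTail}
t_n\le C_s\|X-v\|_{C^s}\,\rho_n^{s-d}\qquad\text{for every integer }s>d.
\end{equation}

\subsection{Inductive lemma}

\begin{lemma}\label{LemStep}
There is $K=K(A,v)>0$ with the following property. Let $0<\rho\le1$ and $w\in\cA_\rho$, and suppose that $\theta:=K\rho^{-2d}\|w\|_\rho\le\frac14$. Then there is $G=\Id+g$, with $g\in\cA_{\rho/2}$ and $G(S_{\rho/4})\subset S_{\rho/2}$, such that
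\begin{gather*}
\|g\|_{\rho/2}\le\rho\theta,\qquad\|Dg\|_{\rho/2}\le\theta,\\
\|G^*(v^*+w)-v^*-\hat w(0)\|_{\rho/4}\le4\theta\|w\|_\rho.
\end{gather*}
\end{lemma}

\begin{proof}
The equation $Dg\cdot v^*=w-\hat w(0)$ is solved by
\[g(z)=\sum_{k\ne0}\frac{\hat w(k)}{2\pi i\,k\cdot v^*}\,e^{2\pi ik\cdot z},\]
which is real on $\bR^d$. By \eqref{EqCauchy} and \eqref{EqDio}, for $j=0,1$,
\[\|D^jg\|_{\rho/2}\le C\|w\|_\rho\sum_{k\ne0}|k|^{d-1+j}e^{-\pi\rho|k|}\le K\rho^{1-j-2d}\|w\|_\rho=\rho^{1-j}\theta,\]
where the second inequality defines $K$. In particular $|g|\le\rho/4$ on $S_{\rho/2}$, so $G(S_{\rho/4})\subset S_{\rho/2}$. The equation for $g$ gives, on $S_{\rho/4}$,
\[G^*(v^*+w)-v^*-\hat w(0)=(I+Dg)^{-1}\big(w\circ G-w-Dg\cdot\hat w(0)\big).\]
Here $|w\circ G-w|\le\|Dw\|_{\rho/2}\,\rho\theta\le2\theta\|w\|_\rho$ by \eqref{EqCauchy}. Also $|Dg\cdot\hat w(0)|\le\theta\|w\|_\rho$ and $|(I+Dg)^{-1}|\le\frac43$. The last estimate of the lemma follows.
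\end{proof}

\section{Proof of Theorem \ref{ThmMain}}

Starting from $U_0=\Id$, we construct maps $U_n\in\Id+\cA_{\rho_n}$ with
\begin{equation}\label{EqDU}
\|DU_n-I\|_{\rho_n}\le\tfrac12(1-\rho_n).
\end{equation}
The error of $U_n$ is measured by
\[w_n=U_n^*X_n-v^*\in\cA_{\rho_n},\qquad\theta_n=K\rho_n^{-2d}\|w_n\|_{\rho_n}.\]

\begin{lemma}\label{LemRec}
There is $L=L(A,v)\ge1$ such that, if $U_n$ satisfies \eqref{EqDU} and $\theta_n\le\rho_n/4$, then some $U_{n+1}\in\Id+\cA_{\rho_{n+1}}$ satisfies \eqref{EqDU} with index $n+1$, $\|U_{n+1}-U_n\|_{\rho_{n+1}}\le\frac32\theta_n$, and
\begin{equation}\label{EqRec}
\theta_{n+1}\le L\big(\theta_n^2+\rho_n^{-2d}t_n\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{LemStep} to $w_n$ with $\rho=\rho_n$, and put $U_{n+1}=U_n\circ G$. Since $\|DU_n\|_{\rho_n}\le\frac32$, the mean value inequality gives the bound on $U_{n+1}-U_n$. The chain rule gives
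\[\|DU_{n+1}-I\|_{\rho_{n+1}}\le\tfrac12(1-\rho_n)+\tfrac32\theta_n\le\tfrac12(1-\rho_{n+1}).\]

Let $c=v^*+\hat w_n(0)$ and $R=U_{n+1}^*X_n-c$. As $U_{n+1}^*X_n=G^*(v^*+w_n)$, Lemma \ref{LemStep} says that $\|R\|_{\rho_{n+1}}\le4\theta_n\|w_n\|_{\rho_n}$. We have
\begin{align*}
U_{n+1}^*X-c&=R+U_{n+1}^*(X-X_n)&&\text{on }\bT^d,\\
w_{n+1}&=\hat w_n(0)+R+U_{n+1}^*(X_{n+1}-X_n)&&\text{on }S_{\rho_{n+1}}.
\end{align*}
By Lemma \ref{LemFreq}, \eqref{EqPull} and \eqref{EqTrunc}, the first identity gives
\[|\hat w_n(0)|=|v^*-c|\le\|R\|_{\rho_{n+1}}+2t_n.\]
The second then gives
\[\|w_{n+1}\|_{\rho_{n+1}}\le8\theta_n\|w_n\|_{\rho_n}+(2+2e^{4\pi})t_n.\]
Multiplying by $K\rho_{n+1}^{-2d}=16^dK\rho_n^{-2d}$ yields \eqref{EqRec}.
\end{proof}

\begin{theorem}\label{ThmFlow}
If $\delta=\delta(A,v)$ is small enough, there is a $C^\infty$ diffeomorphism $U$ of $\bT^d$, homotopic to the identity, with $U^*X=v^*$.
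\end{theorem}

\begin{proof}
We have $\theta_0=K|\hat X(0)-v^*|\le2K\delta$, and \eqref{EqTail} with $s=3d+1$ gives $\rho_n^{-2d}t_n\le C\delta\rho_n$. Put $\eta=1/(8L)$, and choose $\delta$ so that $2K\delta\le\eta$ and $LC\delta\le\eta/8$. Then $\theta_0\le\eta\rho_0$. If $\theta_n\le\eta\rho_n$, Lemma \ref{LemRec} applies and gives
\[\theta_{n+1}\le L\eta^2\rho_n^2+LC\delta\rho_n\le\tfrac14\eta\rho_n=\eta\rho_{n+1}.\]
So $U_n$ is defined, and $\theta_n\le\eta\rho_n$, for every $n$.

Now fix any $s\ge1$. Since $X$ is $C^\infty$, \eqref{EqTail} gives $\rho_n^{-2d}t_n=O(\rho_n^s)$. As $L\theta_n\le\rho_n$, the recursion \eqref{EqRec} shows that $y_n=\rho_n^{-s}\theta_n$ satisfies
\[y_{n+1}\le4^s\rho_n\,y_n+O(1).\]
The factor $4^s\rho_n$ is eventually below $\frac12$, so $y_n$ is bounded. Thus $\theta_n$ decays faster than every power of $\rho_n$, and by \eqref{EqCauchy},
\[\sum_n\|U_{n+1}-U_n\|_{C^s}\le C_s\sum_n\rho_n^{-s}\theta_n<\infty\qquad\text{for every }s.\]
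Hence $U_n$ converges in $C^\infty$ to a map $U=\Id+u$ with $u$ periodic. By \eqref{EqDU} we have $|Du|\le\frac12$, so $U$ is a diffeomorphism homotopic to the identity. Finally, $\|U_n^*X-v^*\|_{C^0}\le\|w_n\|_{\rho_n}+2t_n\to0$, so $U^*X=v^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Take $U$ from Theorem \ref{ThmFlow}. The action $U^{-1}\circ\beta\circ U$ is generated by the constant field $v^*$ and the diffeomorphism $F=U^{-1}\circ\tA\circ U$. The latter has a lift $Ax+f(x)$ with $f$ periodic. For this action \eqref{EqRel} reads
\[Av^*+Df\cdot v^*=\lambda v^*,\]
that is, $Df\cdot v^*=0$. Hence $(k\cdot v^*)\hat f(k)=0$ for all $k$, and by \eqref{EqDio} $f$ is a constant vector $b$. With $p=(I-A)^{-1}b$ we get $F(x+p)=Ax+p$. Translations preserve the field $v^*$, so $x\mapsto U(x+p)$ conjugates the affine action generated by $(A,v^*)$ to $\beta$.
\end{proof}

\end{document}
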